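\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,vscale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\peaks}{\mathscr{M}}

\begin{document}

\title{Taut Strings versus Their Competitors:\\ A Short Proof of Mode Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bauer, Munk, Sieling, and Wardetzky that the derivative of a taut string has the fewest modes in a Kolmogorov ball. The string is convex where it lies above a competitor and concave where it lies below, and a tangent line then transfers each of its oscillations to the competitor. The original statement lacks a condition at the right endpoint, and we show that it is false without one. Our argument covers both repairs: the usual string is optimal among signals with the same integral, and the string ending at the top of the tube is optimal in the entire ball. We make no assumption on the signal beyond the original ones.
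\end{abstract}
AMS subject classification: Primary 62G08; secondary 26A51, 49K30

\section{Introduction}

The Kolmogorov distance $d_K(f,g)$ between bounded signals $f,g:[0,1]\to\RR$ is the uniform distance between their antiderivatives $F,G$, normalized by $F(0)=G(0)=0$. Bauer, Munk, Sieling, and Wardetzky~\cite{BMSW} measure the significance of the modes of $f$ by its \emph{Kolmogorov signatures}, the distances from $f$ to the sets of signals with at most $k$ modes. Computing these leads to the question: \emph{Which signal within distance $\alpha$ of $f$ has the fewest modes?}

The answer proposed in~\cite{BMSW} is the derivative $f_\alpha$ of the \emph{taut string}, the shortest graph from $(0,0)$ to $(1,F(1))$ that stays between $F-\alpha$ and $F+\alpha$. Writing $\peaks$ for the number of modes, the theorem of \cite[Section~5]{BMSW} states that
\begin{equation}\label{eq:claim}
\peaks(f_\alpha)\le \peaks(g)\qquad\text{whenever}\quad d_K(f,g)\le\alpha\ .
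\end{equation}
The aim of this article is a simpler proof of this minimality property.

\paragraph*{The right endpoint}
Taken literally, \eqref{eq:claim} is false. The string has to end at $F(1)$ while $G$ does not, and Example~\ref{ex} shows that this freedom can save a mode. Theorem~\ref{thm} proves the following three statements, for the same class of signals as in~\cite{BMSW}.
\begin{enumerate}
\item[(a)] Inequality~\eqref{eq:claim} holds if $G(1)=F(1)$, and more generally if $G(1)\le F(1)$.
\item[(b)] For all other $g$ in the ball, it fails by at most one mode.
\item[(c)] It holds for \emph{every} $g$ in the ball if the string is made to end at $F(1)+\alpha$.
\end{enumerate}

\paragraph*{Earlier proofs}
For step functions, mode minimality belongs to the classical theory of taut strings~\cite{MvdG,DK01,DK04}. A precise discrete version is due to D\"umbgen and Kovac \cite[Theorem~3.2]{DuKo}, whose tube has width zero at the last index and so includes the endpoint condition. For general bounded signals, the only argument we know is that of~\cite{BMSW}. It starts from Grasmair and Obereder's description~\cite{GO} of the string by its contact with the walls of the tube. It then decomposes the string into maximal convex and concave pieces, shows by compactness that these are finite in number, shows that they interleave, and matches the modes of $f_\alpha$ with inflection intervals. The competitor enters only after this structure is in place.

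\paragraph*{Comparing with the competitor}
We fix the competitor first and cut $[0,1]$ where it meets the string. On each remaining interval the string is convex or concave, and the two graphs agree at the ends, except possibly at $1$. This is all the structure we need. Contact with the walls and inflection intervals never appear, and it does not matter whether the number of pieces is finite.

The convexity comes from the familiar replacement of an arc by a chord, as in~\cite{GO} and \cite[Section~2]{CFFI}; we include the few lines it takes. Cutting a string where it meets another admissible curve is also used, for comparing energies, in \cite[Section~2]{Sch}. What we add is the transfer of modes by tangent lines and the treatment of the endpoint. The proofs below use only standard facts of real analysis.

\section{Modes and zigzags}

\paragraph*{Modes}
We use the definitions of~\cite{BMSW}. A partition $0=p_0<\dots<p_m=1$ \emph{counts a mode} of $h:[0,1]\to\RR$ at $p_j$, where $0<j<m$, if $h(p_j)$ exceeds both $h(p_{j-1})$ and $h(p_{j+1})$. The number of modes $\peaks(h)$ is the supremum, over all partitions, of the number counted.

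Signals are taken from the class $\L$ of measurable, essentially bounded functions $h$ such that, for every $t\in[0,1]$, the value $h(t)$ is the lower limit as $\delta\downarrow0$ of the mean of $h$ over $[t-\delta,t+\delta]\cap[0,1]$. By Lebesgue's differentiation theorem, every essentially bounded measurable function agrees almost everywhere with exactly one member of $\L$.

\begin{definition}[Zigzag]
For $k\ge1$, a \emph{$k$-zigzag} of $h$ is a sequence $t_0<t_1<\dots<t_{2k}$ in $[0,1]$ with
\[
h(t_0)<h(t_1)>h(t_2)<\dots>h(t_{2k})\ .
\]
Its points of odd index are \emph{peaks}, and those of even index are \emph{valleys}.
\end{definition}

The following lemma restates the definition of $\peaks$ and lets us ignore null sets. Its second part is the perturbation argument used in \cite[Section~3]{BMSW} to justify the choice of $\L$.

\begin{lemma}\label{lem:zigzag}
A function $h$ has a $k$-zigzag if and only if $\peaks(h)\ge k$. If $h\in\L$, the zigzag can be chosen in any given set $E\subset[0,1]$ of full measure.
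\end{lemma}

\begin{proof}
A $k$-zigzag, together with $0$ and $1$, is a partition that counts at least $k$ modes. Conversely, take $k$ modes counted by a partition as peaks. No two of them are adjacent. As valleys take the left neighbor of the first, the right neighbor of the last, and a lowest partition point between each consecutive pair.

If $h\in\L$, then $h(t)$ is a limit of means over intervals shrinking to $t$. Hence, for every $\epsilon>0$, there are points of $E$ arbitrarily close to $t$ where $h>h(t)-\epsilon$, and also such points where $h<h(t)+\epsilon$. Move each peak to a nearby point of the first kind and each valley to one of the second kind. For small $\epsilon$ the result is again a zigzag.
\end{proof}

\section{Taut strings}

Fix $f\in\L$ and $\alpha>0$. The \emph{tube} $D_\alpha$ is the set of absolutely continuous functions $G$ on $[0,1]$ with $G(0)=0$ and $|G-F|\le\alpha$. For $|c-F(1)|\le\alpha$, the \emph{taut string ending at $c$} is the function $U\in D_\alpha$ with $U(1)=c$ whose graph is shortest. It exists, is unique, and is Lipschitz, so it has a derivative $u\in\L$. For $c=F(1)$, the definition in~\cite{BMSW} takes these facts from~\cite{Gra,GO}; Proposition~\ref{prop} below proves them for every $c$. We write $f_\alpha$ for $u$ when $c=F(1)$, and $f_\alpha^+$ when $c=F(1)+\alpha$.

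\begin{theorem}\label{thm}
Let $u\in\L$ be the derivative of the taut string ending at $c$, and let $g\in\L$ satisfy $d_K(f,g)\le\alpha$. Then
\[
\peaks(u)\le\peaks(g)\quad\text{if } G(1)\le c\ ,\qquad\text{and}\qquad \peaks(u)\le\peaks(g)+1\quad\text{in any case.}
\]
In particular, $f_\alpha$ has the fewest modes among all $g\in\L$ with $d_K(f,g)\le\alpha$ and $G(1)=F(1)$, and $f_\alpha^+$ has the fewest modes among all $g\in\L$ with $d_K(f,g)\le\alpha$.
\end{theorem}

We need one property of the string.

\begin{lemma}\label{lem:convex}
Let $G\in D_\alpha$. Then $U$ is convex on every interval on which $U>G$, and concave on every interval on which $U<G$.
\end{lemma}

\begin{proof}
Suppose that $U>G$ on $[p,q]$ and that $U$ rises above its chord over $[p,q]$. Shift the chord upwards to obtain an affine function $\ell$ that exceeds $U$ at $p$ and $q$ and satisfies
\[
0<\max_{[p,q]}\,(U-\ell)<\min_{[p,q]}\,(U-G)\ .
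\]
On one component of $\{t\in[p,q]:U(t)>\ell(t)\}$, replace $U$ by $\ell$. There $G<\ell<U$, so the new function is still in $D_\alpha$. It ends at $c$ and is strictly shorter than $U$, a contradiction. The concave case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $Z=\{U=G\}$. Almost everywhere on $Z$ we have $u=g$, because the derivative of $U-G$, where it exists, vanishes at every non-isolated point of $Z$, and the isolated points are countable. Suppose that $\peaks(u)\ge k\ge1$. By Lemma~\ref{lem:zigzag}, $u$ has a $k$-zigzag $t_0<\dots<t_{2k}$ such that $U'(t_i)=u(t_i)$ for all $i$, and $g(t_i)=u(t_i)$ whenever $t_i\in Z$. We look for points $s_0<\dots<s_{2k}$ with
\begin{equation}\label{eq:transfer}
g(s_i)\ge u(t_i)\ \text{ at peaks},\qquad g(s_i)\le u(t_i)\ \text{ at valleys}.
\end{equation}
Such points form a $k$-zigzag of $g$, so that $\peaks(g)\ge k$. Assume first that $G(1)=c$.

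\emph{Moving the points.} If $t_i\in Z$, put $s_i=t_i$. Otherwise $t_i$ lies in a component $(a,b)$ of $[0,1]\setminus Z$, with $a,b\in Z$. Let $\ell$ be the tangent to $U$ at $t_i$. If $U>G$ on $(a,b)$, then $\ell\le U$ on $[a,b]$ by Lemma~\ref{lem:convex}. So $G-\ell$ is nonnegative at $a$, negative at $t_i$, and nonnegative at $b$. Since $G-\ell$ is an antiderivative of $g-u(t_i)$, we find
\[
g<u(t_i)\ \text{ somewhere in }(a,t_i),\qquad g>u(t_i)\ \text{ somewhere in }(t_i,b)\ .
\]
If $U<G$ on $(a,b)$, these inequalities are reversed. Thus \eqref{eq:transfer} can be met by moving $t_i$ within its component as follows:
\[
\begin{array}{l|cc}
 & \text{valley} & \text{peak}\\ \hline
U>G\ \ (U\text{ convex}) & \text{left} & \text{right}\\
U<G\ \ (U\text{ concave}) & \text{right} & \text{left}
\end{array}
\]

\emph{The order is preserved.} No point leaves its component, and points of $Z$ stay fixed. Hence $s_i<s_{i+1}$ unless, possibly, $t_i$ and $t_{i+1}$ share a component. If they do, then the valley comes first when $U$ is convex there, and the peak comes first when $U$ is concave. In both cases $t_i$ moves left and $t_{i+1}$ moves right, so again $s_i<s_{i+1}$. This settles the case $G(1)=c$.

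\emph{The free end.} If $G(1)\ne c$, the last component is $(a,1]$, with $a\in Z$. Moves to the left in it remain valid, since they use only $a\in Z$. Every $t_i$ in it with $i<2k$ does move left, because it shares the component with $t_{i+1}$. If $G(1)<c$, then $U>G$ on $(a,1]$, so the valley $t_{2k}$ also moves left if it lies there, and $\peaks(g)\ge k$ as before. If $G(1)>c$, we discard $t_{2k-1}$ and $t_{2k}$ and obtain $\peaks(g)\ge k-1$.
\end{proof}

\begin{remark}
That $\peaks(u)$ is finite is now a consequence of the theorem: take for $G$ a piecewise linear interpolant of $F$ on a sufficiently fine grid.
\end{remark}

\paragraph*{The endpoint condition is needed}
The following example shows that \eqref{eq:claim} fails even for step functions, and that the term $+1$ in Theorem~\ref{thm} cannot be dropped.

\begin{example}\label{ex}
Let $f,g\in\L$ take the values $0,12,0$ and $3,6,6$, respectively, on the three open thirds of $[0,1]$. At the points $0,\frac13,\frac23,1$, the function $F$ takes the values $0,0,4,4$, and $G$ takes the values $0,1,3,5$. Hence $d_K(f,g)=1$, and $\peaks(g)=0$ because $g$ is monotone.

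Let $0<\alpha<\frac43$. The string $U$ ending at $F(1)=4$ satisfies $U(\frac13)\le\alpha$ and $U(\frac23)\ge4-\alpha$. The means of $f_\alpha$ over the outer thirds are therefore at most $3\alpha<4$, and its mean over the middle third is at least $12-6\alpha>4$. So $\peaks(f_\alpha)\ge1$, which contradicts \eqref{eq:claim} for $1\le\alpha<\frac43$.
\end{example}

The gap in~\cite{BMSW} is in the last step of the proof. The partition chosen there controls $g$ at one point of each inflection interval, but not at $0$ and $1$, which may have to serve as the outer valleys. On the left, $G(0)=F(0)$ provides a substitute. On the right there need not be one.

\paragraph*{Existence}
For completeness we verify that the strings are well defined. The route through the quadratic energy follows Overgaard~\cite{Ove}.

\begin{proposition}\label{prop}
For $|c-F(1)|\le\alpha$ there is a unique shortest $U\in D_\alpha$ with $U(1)=c$, and it is Lipschitz.
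\end{proposition}

\begin{proof}
The square integrable derivatives of members of $D_\alpha$ ending at $c$ form a closed convex subset of $L^2$. It contains $g_0=f+c-F(1)$, so it has an element $u=U'$ of least norm. Replacing a non-affine arc by its chord strictly decreases $\int u^2$, so the proof of Lemma~\ref{lem:convex} applies to this $U$.

Let $G\in D_\alpha$ end at $c$, and put $g=G'$. As above, $u=g$ almost everywhere on $\{U=G\}$. On a component $(a,b)$ of $\{U\neq G\}$, the tangent argument places $u(t)$, for almost every $t$, between the means of $g$ over $(a,t)$ and $(t,b)$. Choosing $g=g_0$ shows that $u$ is essentially bounded.

For general $G$, put $\phi(x)=\sqrt{1+x^2}$. Then $\phi(g)-\phi(u)\ge\phi'(u)(g-u)$, with equality only where $g=u$. On each component $(a,b)$, the bounded function $\phi'(u)$ has a version that is nondecreasing if $U>G$ and nonincreasing if $U<G$. Integration by parts gives
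\[
\int_a^b\phi'(u)(g-u)\,dt=\int_{(a,b)}(U-G)\,d\big(\phi'(u)\big)\ge0\ .
\]
Summing over the components, we obtain $\int_0^1\phi(g)>\int_0^1\phi(u)$ unless $G=U$.
\end{proof}

\section{Computing Kolmogorov signatures}

The $k$th Kolmogorov signature of $f$ in $\L$ is
\[
s_k(f)=\inf\{d_K(f,g): g\in\L,\ \peaks(g)\le k\}\ .
\]
The algorithm of \cite[Section~6]{BMSW} is designed to find the thresholds $\alpha_k=\inf\{\alpha>0:\peaks(f_\alpha)\le k\}$, which are identified there with $s_k(f)$. In Example~\ref{ex}, however, $s_0(f)\le1$ and $\alpha_0\ge\frac43$. Theorem~\ref{thm} gives the correct relation.

\begin{corollary}
For all $f\in\L$ and $k\ge0$,
\begin{align*}
s_k(f)&=\inf\{\alpha>0:\peaks(f_\alpha^+)\le k\}\ ,\\
\alpha_k&=\inf\{d_K(f,g): g\in\L,\ \peaks(g)\le k,\ G(1)=F(1)\}\ ,
\end{align*}
and $\alpha_{k+1}\le s_k(f)\le\alpha_k\le2s_k(f)$.
\end{corollary}

\begin{proof}
Let $\peaks(g)\le k$ and $\alpha>d_K(f,g)$. By Theorem~\ref{thm}, $\peaks(f_\alpha^+)\le k$ and $\peaks(f_\alpha)\le k+1$, and $\peaks(f_\alpha)\le k$ if $G(1)=F(1)$. Since $f_\alpha^+$ and $f_\alpha$ are themselves within distance $\alpha$ of $f$, and $f_\alpha$ has the same integral as $f$, both formulas and the first two inequalities follow. For the last one, subtract the constant $G(1)-F(1)$ from $g$. This makes the integrals agree, leaves $\peaks(g)$ unchanged, and at most doubles $d_K(f,g)$.
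\end{proof}

\begin{thebibliography}{10}

\bibitem{BMSW}
U.~Bauer, A.~Munk, H.~Sieling, and M.~Wardetzky.
Persistence barcodes versus Kolmogorov signatures: Detecting modes of one-dimensional signals.
\emph{Found. Comput. Math.} 17 (2017), 1--33.
All references are to arXiv:1404.1214, version dated January 27, 2015.

\bibitem{CFFI}
R.~Cristoferi, R.~Ferreira, I.~Fonseca, and J.~A. Iglesias.
Monotonicity of the jump set and jump amplitudes in one-dimensional TV denoising.
arXiv:2502.11714.

\bibitem{DK01}
P.~L. Davies and A.~Kovac.
Local extremes, runs, strings and multiresolution.
\emph{Ann. Statist.} 29 (2001), 1--65.

\bibitem{DK04}
P.~L. Davies and A.~Kovac.
Densities, spectral densities and modality.
\emph{Ann. Statist.} 32 (2004), 1093--1136.

\bibitem{DuKo}
L.~D\"umbgen and A.~Kovac.
Extensions of smoothing via taut strings.
\emph{Electron. J. Stat.} 3 (2009), 41--75.

\bibitem{Gra}
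M.~Grasmair.
The equivalence of the taut string algorithm and BV-regularization.
\emph{J. Math. Imaging Vision} 27 (2007), 59--66.

\bibitem{GO}
M.~Grasmair and A.~Obereder.
Generalizations of the taut string method.
\emph{Numer. Funct. Anal. Optim.} 29 (2008), 346--361.

\bibitem{MvdG}
E.~Mammen and S.~van de Geer.
Locally adaptive regression splines.
\emph{Ann. Statist.} 25 (1997), 387--413.

\bibitem{Ove}
N.~C. Overgaard.
On the taut string interpretation of the one-dimensional Rudin--Osher--Fatemi model: A new proof, a fundamental estimate and some applications.
arXiv:1710.10985.

\bibitem{Sch}
E.~Schertzer.
Renewal structure of the Brownian taut string.
arXiv:1509.07343.

\end{thebibliography}

\end{document}
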